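\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}

\title{DISCRETE HESSIANS AND THE ENTROPY OF LABELLINGS:\\ COMPLEX GINIBRE ENSEMBLE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Complex eigenenergies have no natural order, so their finite differences depend on a labelling. For the complex Ginibre ensemble we count the labellings whose $k$th differences have mean square at most $u$. For every $k\ge2$, and $u$ above a threshold not exceeding $6.6$, there are at least $u^Ne^{-o(N)}$ of them. The exponent is asymptotically sharp as $2^ku\to\infty$, and it is exact for the Poisson ensemble. The least possible mean square tends to $1$ when $N\to\infty$ and then $k\to\infty$. In this limit the differences of every optimal labelling have the standard complex Gaussian law.
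\end{abstract}

\section{Introduction}

In Random Matrix Theory a dissipative quantum system is modelled by a nonhermitean Hamiltonian, and the basic example is the Ginibre ensemble \cite{Gin}. Duras \cite{D01} read the second difference of its eigenenergies as a discrete Hessian, and proposed to treat the labelling index as a further dynamical variable. Distributions of this Hessian were studied in \cite{D00} under the symmetric joint density, that is, for a uniformly random labelling. The Hessian is then as large as the whole spectrum.

We study instead the labellings whose differences are of the order of the level spacing. For first differences, finding the best one is a random travelling salesman problem \cite{BHH}, whose classical constant is known only through bounds \cite{DC}. The space-filling curve method \cite{PB} gives mean square $O(4^k)$ for the $k$th differences. Costs depending on three consecutive points were considered in \cite{Ai}, and tours of random points with bounded acceleration in \cite{SBF}. The closest exact constant known to us is the threshold $e/n$ for tight Hamilton cycles in random hypergraphs \cite{DF,NS}. Those proofs use the independence of hyperedges, which fails here: $N$ correlated points determine all the differences.

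We obtain the leading constants, for the optimum as $k$ grows and for the number of labellings already at $k=2$. To our knowledge they are new even for independent points. Section 2 states the results. Section 3 proves the upper bounds on the number of labellings, and Sections 4--6 prove the lower bound.

\section{The Ginibre and Poisson ensembles}

The eigenenergies $Z_1,\dots,Z_N$ of a matrix with independent standard complex Gaussian entries have density
\begin{equation}\label{gin}
P(z_1,\dots,z_N)=\prod_{j=1}^N\frac1{\pi j!}\ \prod_{i<j}|z_i-z_j|^2\,e^{-\sum_j|z_j|^2}.
\end{equation}
In the electrostatic analogy they are charges of density $1/\pi$ filling the disc of radius $\sqrt N$. By the Poisson ensemble we mean $N$ independent uniform points of this disc.

Let $\Delta x_i=x_{i+1}-x_i$. For a permutation $\sigma$ put $Z^\sigma_i=Z_{\sigma(i)}$ and
\[
H_k(\sigma)=\sum_{i=1}^{N-k}|\Delta^kZ^\sigma_i|^2,\qquad
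M_k(u)=\#\{\sigma:H_k(\sigma)\le uN\},\qquad
T_k=\frac1N\min_\sigma H_k(\sigma).
\]
Thus $H_2$ is the squared norm of the discrete Hessian. Below, w.h.p.\ means with probability tending to one as $N\to\infty$, all other parameters being fixed.

\begin{theorem}\label{t1}
There are an absolute constant $C$ and numbers
\[
1\le u_k\le\min\{6.6,\ 1+C(\ln k)/k\},\qquad k\ge2,
\]
such that the following hold w.h.p.\ for every $\eta>0$.

(a) In both ensembles, $N^{-1}\ln M_k(u)\ge\ln u-\eta$ if $u>u_k$.

(b) For $u>0$, one has $N^{-1}\ln M_k(u)\le\ln u+\eta$ in the Poisson ensemble. In the Ginibre ensemble,
\[
N^{-1}\ln M_k(u)\le\ln u+\min\{1,\,C(2^ku)^{-1/32}\}+\eta .
\]
\end{theorem}

In particular, the entropy of the Poisson Hessian is exactly $\ln u$ for $u>6.6$. For a $1$-Lipschitz $f:\mathbb C\to\mathbb R$ and a standard complex Gaussian $\xi$, put
\[
\operatorname{dev}_u(\sigma)=\frac1N\sum_{i=1}^{N-k}\Big(f(\Delta^kZ_i^\sigma/\sqrt u)-\E f(\xi)\Big).
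\]

\begin{theorem}\label{t2}
In the Ginibre ensemble the following hold w.h.p.\ for every $k\ge2$, $\eta>0$ and $f$, with $C$ absolute.

(a) $\max\{e^{-1},1-C2^{-k/32}\}-\eta\le T_k\le u_k+\eta$. Hence $T_k\to1$ in probability as $N\to\infty$ and then $k\to\infty$.

(b) Every minimizer of $H_k$ satisfies $|\operatorname{dev}_1(\sigma)|\le C\sqrt{(\ln k)/k}$.

(c) If $u>u_k$ and $\sigma$ is uniform on $\{H_k\le uN\}$, then $|\operatorname{dev}_u(\sigma)|\le C(2^ku)^{-1/64}$.
\end{theorem}

We do not determine the limit of $T_k$ at fixed $k$. Nor do we know whether the Ginibre error term in Theorem \ref{t1}(b) can be dropped.

We use the following standard facts \cite{Gin,Go,HKPV,Ly}. The process (\ref{gin}) is determinantal, with projection kernel
\[
K_N(z,w)=\pi^{-1}e^{-(|z|^2+|w|^2)/2}\sum_{j<N}(z\bar w)^j/j!,
\]
and $K_N\le K:=K_\infty$ as operators. For fixed $\eps>0$, $K_N(z,z)\to1/\pi$ uniformly on $|z|\le(1-\eps)\sqrt N$, and $\max|Z_i|\le(1+\eps)\sqrt N$ w.h.p. Keeping each point independently with probability $\alpha$ multiplies the kernel by $\alpha$. The process $G_\alpha$ with kernel $\alpha K$ is translation invariant. For locally trace class kernels between $0$ and $I$:
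\begin{itemize}
\item correlation functions are at most the products of the intensities;
\item counts are sums of independent Bernoulli variables, so Chernoff bounds apply;
\item increasing functions of disjoint regions are negatively associated;
\item if $K'\le K''$, the first process can be coupled as a subset of the second.
\end{itemize}
For the Poisson ensemble, $G_\alpha$ denotes the Poisson process of intensity $\alpha/\pi$.

\section{Upper bounds}

The ball of radius $\sqrt{uN}$ in $\mathbb C^{N-k}$ has volume $(\pi uN)^{N-k}/(N-k)!$. Integrating out the last $N-k$ points gives $\E M_k(u)\le N^ku^{N-k}$ in the Poisson ensemble. In the Ginibre ensemble, $N!P\le\pi^{k-N}\prod_{i\le k}K_N(z_i,z_i)$ gives $\E M_k(u)\le(eu)^Ne^{o(N)}$.

The next lemma removes most of the factor $e$. It combines smoothing with a sequential count, as in Br\'egman-type bounds on permanents. Write $\varphi_v(z)=(\pi v)^{-1}e^{-|z|^2/v}$.

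\begin{lemma}\label{up}
Let $v,\delta>0$, and suppose that
$V:=\exp\int_0^{2\pi}\ln(v+\delta|1-e^{i\omega}|^{2k})\frac{d\omega}{2\pi}\ge1$.
Then, uniformly in $w\in\mathbb C^{N-k}$,
\[
\E\sum_\sigma\prod_i\varphi_v(\Delta^kZ_i^\sigma-w_i)\le(\pi e)^{-N}e^{N(\delta+CV^{-1/4})+o(N)}.
\]
\end{lemma}

\begin{proof}
For entire $F$, the submean inequality for $\zeta\mapsto F(z+\zeta)e^{-\bar z\zeta}$ shows that $\psi=|F|^2e^{-|z|^2}$ satisfies $\psi\le(1+\delta)\,\psi*\varphi_\delta$. Apply this to each variable of $P$. At the price of $(1+\delta)^N$, the product of the $\varphi_v$ is replaced by the density of a stationary Gaussian sequence with spectral density $v+\delta|1-e^{i\omega}|^{2k}$. Successive conditioning writes this density as
\[
\prod_{i>k}\varphi_{V_i}(Z^\sigma_i-m_i),
\]
where $m_i$ is a function of $Z^\sigma_1,\dots,Z^\sigma_{i-1}$. By the Szeg\H o--Kolmogorov prediction formula, $V_i\ge V$.

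Divide the plane into squares $Q$ of side $h=V^{1/6}$, and put $a=V^{-1/3}$. For $x,y\in Q$ we have $|y-m|^2\le(1+a)|x-m|^2+2h^2(1+1/a)$. Averaging over $y$ gives
\[
\varphi_{V_i}(x-m_i)\le e^{3a}h^{-2}p_i(Q),\qquad p_i(Q)=\int_Q\varphi_{(1+a)V_i}(y-m_i)\,d^2y .
\]
Let $n_Q$ be the number of points in $Q$, and let $Q_i$ contain $Z_i^\sigma$. Generate a labelling at random as follows. Choose the first $k$ points uniformly. At each later step choose a square by $p_i$, then a uniform unused point in it, and stop if there is none. This produces $\sigma$ with probability at least $N^{-k}\prod_ip_i(Q_i)/\prod_Qn_Q!$. Therefore
\[
\sum_\sigma\prod_ip_i(Q_i)\le N^k\prod_Qn_Q!.
\]

Put $\mu=h^2/\pi$ and $\mu_Q=\E n_Q\le\mu$. For $z_Q\ge0$, Andr\'eief's identity expresses $\E\prod z_Q^{n_Q}$ as the determinant of a nonnegative definite $N\times N$ matrix of trace $\sum z_Q\mu_Q$. Given counts $j_Q$ with sum $N$, take $z_Q=j_Q/\mu_Q$. The determinant is then at most $1$, so these counts have probability at most $\prod(\mu_Q/j_Q)^{j_Q}$. Since $j!(e/j)^j\le\binom{j+2}2$, for $0<x<1$ we get
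\[
\E\prod_Qn_Q!\le\Big(\frac\mu{ex}\Big)^N\prod_Q\Big(1-\frac{x\mu_Q}\mu\Big)^{-3}
\le\Big(\frac\mu{ex}\Big)^N(1-x)^{-3N/\mu}.
\]
Take $x=\mu/(1+\mu)$, and note that $3a+(1+3\ln(1+\mu))/\mu\le CV^{-1/4}$.
\end{proof}

Suppose $\Omega=2^ku\ge1$, and choose $v=u\Omega^{-1/2}$, $\delta=\Omega^{-1/4}$. As $|1-e^{i\omega}|^2\ge2$ on half of the circle, $V\ge(v\delta2^k)^{1/2}=\Omega^{1/8}$. For $|\lambda|\le2$ let
\[
\phi(z)=-|z|^2/u+\lambda\big(f(z/\sqrt u)-\E f(\xi)\big).
\]
Jensen's inequality gives $e^\phi\le e^{3\Omega^{-1/4}}e^\phi*\varphi_v$, and Gaussian concentration gives $\int e^\phi\le\pi ue^{\lambda^2/4}$. Integrate Lemma \ref{up} against $\prod e^{\phi(w_i)}$ with $\lambda=\pm2t$. For $0\le t\le1$ this yields
\begin{equation}\label{ld}
\E\,\#\{\sigma:H_k(\sigma)\le uN,\ |\operatorname{dev}_u(\sigma)|\ge t\}
\le e^{N(\ln u-t^2+C\Omega^{-1/32})+o(N)}.
\end{equation}
The case $t=0$, the two volume bounds and Markov's inequality prove Theorem \ref{t1}(b).

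Theorem \ref{t2}(a) follows directly from Theorem \ref{t1}. For (c), compare (\ref{ld}) with Theorem \ref{t1}(a). For (b), apply (\ref{ld}) with $u=1+C(\ln k)/k>u_k$ and $t$ a large multiple of $\sqrt{(\ln k)/k}$; on $\{H_k\le uN\}$ we have $|\operatorname{dev}_u-\operatorname{dev}_1|\le\sqrt u-1$. If the required $t$ exceeds $1$, use the trivial bound $|\operatorname{dev}_u|\le2$ on this set. It remains to prove Theorem \ref{t1}(a) and the bounds on $u_k$.

\section{One chain of eigenenergies}

When a fraction $\alpha$ of the points is still unused, a chain gains entropy about $\ln(eu\alpha)$ per step. The mean of this over $0<\alpha<1$ is $\ln u$. But it is negative for small $\alpha$, so a chain cannot live on the last points alone. We therefore let each chain visit regions at all levels of depletion. From now on constants may depend on $k$ and $u$, except in Lemma \ref{uk}.

Let $\nabla x_t=x_t-x_{t-1}$ and $r\ge1$. Let $W_t=0$ for $t\le0$. For $t\ge1$ let the $\nabla^kW_t$ be independent centred complex Gaussians, of variance $ru$ for $t\le k$ and $u$ for $t>k$. Write $u\Gamma$ for the covariance of $W$, and $\Gamma_S$ for its principal submatrices. Call $u$ \emph{admissible} if, for some $0<\theta<1$,
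\[
\Phi(r):=\sum_S\Big(\frac{u^{-\theta}}{1-\theta^2}\Big)^{|S|}(\det\Gamma_S)^{-\theta}\longrightarrow0\qquad(r\to\infty).
\]
Here $S$ runs over the finite nonempty sets of positive integers. Sums of this kind occur in pinning models with Laplacian interaction \cite{CD}. Define $u_k$ as the infimum of the admissible $u$.

\begin{lemma}\label{uk}
Admissible numbers exceed $1$, and $u_k\le\min\{6.6,1+C(\ln k)/k\}$.
\end{lemma}

\begin{proof}
The sets $S=\{1,\dots,m\}$ have $\det\Gamma_S\le r^k$, which gives the first claim. Let $S=\{t_1<\dots<t_m\}$ and $v_n=\sum_{j<n}\binom{j+k-1}{k-1}^2$. The variance of $W_{t+n}$ given the past up to time $t$ is at least $uv_n$. Hence
\begin{equation}\label{d1}
\det\Gamma_S\ge\Gamma_{t_1t_1}\prod_{j\ge2}v_{t_j-t_{j-1}}.
\end{equation}
Also $\Gamma_{tt}\ge v_t$, and $\Gamma_{tt}\to\infty$ as $r\to\infty$. By dominated convergence, $u$ is admissible if $\sum_nv_n^{-\theta}<(1-\theta^2)u^\theta$. Now $v_n\ge n(n+1)(2n+1)/6$, so
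\[
\sum_nv_n^{-3/4}\le1+5^{-3/4}+14^{-3/4}+30^{-3/4}+3^{3/4}\int_{9/2}^\infty x^{-9/4}dx<1.8<\tfrac7{16}\,6.6^{3/4}.
\]

For large $k$, put $\rho=1-k^{-2}$ and $\Theta_{st}=\rho^{1+|s-t|}/(1-\rho^2)$ on $\mathbb Z$. The spectral density of $\Theta$ is $\rho|1-\rho e^{i\omega}|^{-2}\le|1-e^{i\omega}|^{-2}$. Take a stationary sequence with covariance $\Theta^k$ and set it to zero for $t\le0$. Its $k$th differences for $t>k$ have covariance at most $I$, and the first $k$ have finite variance. So $\Theta^k\le(1+1/k)\Gamma$ on the positive integers, once $r$ is large.

Jensen's inequality on the $m$th exterior power gives $\det(\Theta^k)_S\ge(\det\Theta_S)^k$. Moreover,
\[
\det\Theta_S=\Big(\frac\rho{1-\rho^2}\Big)^m\prod_{j\ge2}\big(1-\rho^{2(t_j-t_{j-1})}\big)\ge\rho^m(3/2)^{g},
\]
where $g$ counts the $j$ with $t_j-t_{j-1}\ge2$. Thus $\det\Gamma_S\ge e^{-3m/k}(3/2)^{kg}$. Taking the geometric mean with (\ref{d1}), we see that $u$ is admissible if
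\[
e^{3\theta/(2k)}\Big(1+(3/2)^{-k\theta/2}\sum_{n\ge2}v_n^{-\theta/2}\Big)<(1-\theta^2)u^\theta.
\]
Let $\theta=15(\ln k)/k$. Since $\sqrt{v_n}\ge(1+\frac{n-1}{k-1})^{k-1}$, the sum is at most $k$, and the bracket is at most $1+k^{-2}$. So $u=e^{2\theta}$ is admissible for large $k$.
\end{proof}

Fix an admissible $u$ and a small $\eps>0$ with $ue^{-2\eps}>1$. Given an integer $p\ge2$, assign to the \emph{age} $a\in\{0,\dots,p-1\}$ the fraction
\[
\alpha(a)=1-2\eps-(1-4\eps)a/p .
\]
For uniform $a$, monotonicity and convexity give
\begin{equation}\label{al}
\E\,\alpha(a)^{-\theta}\le\int_0^1x^{-\theta}dx=\frac1{1-\theta},\qquad \E\ln\alpha(a)\ge-1 .
\end{equation}

\begin{lemma}\label{chain}
For all large $\ell$, uniformly in $p$, a fraction at least $1-\eps$ of the words in $\{0,\dots,p-1\}^\ell$ can be declared good so that the following holds. Let $(a_t)$ be a concatenation of good words, and call the corresponding blocks of indices segments. Let $\alpha_t=\alpha(a_t)$, and let the $A_t$ be independent with laws $G_{\alpha_t}$.

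There is a randomized procedure which treats the segments in order and reads only the points with $|z|\le\ell^k$. It declares each segment a success or a failure, and outputs $y_t$ with $|y_t|\le\ell^k$, such that:

(i) on every segment, $\sum|\nabla^ky_t|^2\le(1+2\eps)u\ell$;

(ii) a segment fails with probability at most $\exp(-\eps^2\ell^{1/10}/2)$, and $y_t\in A_t$ on successful segments;

(iii) given the past and any input, each successful output of a segment has probability at most $(ue^{-2\eps})^{-\ell}$;

(iv) there are deterministic $\psi_t\ge0$ with $\int\psi_t\le1$ such that, for $x\in A_t$,
\[
\PP(\text{success},\ y_t=x\mid A_t)\le\frac{\pi\psi_t(x)}{(1-\eps)\alpha_t}.
\]
\end{lemma}

\begin{proof}
\emph{The partition function.} Let $g$ be the density of $(W_1,\dots,W_\ell)$, with marginals $g_S$ and $g_\emptyset=1$. For one word put
\[
\Xi=\sum_{y\in A_1\times\dots\times A_\ell}g(y)\prod_t\frac\pi{\alpha_t},\qquad \E\,\Xi=1 .
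\]
We use size-biasing and fractional moments, as for directed polymers \cite{Bi,ED}. Under the Palm measure at $y_t$, the mean measure of $A_t$ is at most $\delta_{y_t}+(\alpha_t/\pi)d^2z$. Jensen's inequality and the subadditivity of $x^\theta$ give
\[
\E\,\Xi^{1+\theta}\le\int g(y)\Big(\sum_{S\subseteq\{1,\dots,\ell\}}g_S(y_S)\prod_{t\in S}\frac\pi{\alpha_t}\Big)^\theta dy
\le\sum_S(\det\Gamma_S)^{-\theta}\prod_{t\in S}\frac{(u\alpha_t)^{-\theta}}{1+\theta}.
\]
By (\ref{al}), the average over words is at most $1+\Phi(r)$. Since $\E\,\Xi=1$, strict convexity shows that the average of $\E|\Xi-1|$ tends to $0$ as $r\to\infty$, uniformly in $\ell$ and $p$. Fix $r$ making it less than $\eps^2/4$.

\emph{Truncation.} Let $J=\lceil\ell^{1/10}\rceil$. Define $d_t=0$ for $t\le0$ and $\nabla^kd_t=t^{-1/2}$ for $t\ge1$. Then $d_t\ge t^{k-1/2}/k!$, and $0\le\nabla^md_t\le2t^{k-m-1/2}$ for $m<k$. Let $\mathcal T$ consist of the $w\in\mathbb C^\ell$, extended by zero to $t\le0$, with
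\begin{gather*}
|w_t|<Jd_t\quad(1\le t\le\ell),\qquad|\nabla^mw_\ell|\le J\ell^{k-m-1/2}\quad(0\le m<k),\\
\sum_{t\le\ell}|\nabla^kw_t|^2\le(1+\eps)u\ell,\qquad\sum_{k<t\le\ell}|\nabla^kw_t|^2\ge(1-\eps)u\ell .
\end{gather*}
The variance of $\nabla^mW_t$ is at most $ru\,t^{2(k-m)-1}$, so $\PP(W\in\mathcal T)\to1$ as $\ell\to\infty$. Let $\Xi'$ be $\Xi$ with $g$ replaced by $g'=g1_{\mathcal T}$. Call a word good if
\[
\E\min(\Xi',1)\ge1-\eps/2\quad\text{and}\quad\sum_t\ln\alpha_t\ge-(1+\eps)\ell .
\]
By Markov's inequality and the law of large numbers, a fraction at least $1-\eps$ of the words is good when $\ell$ is large.

\emph{The procedure.} Number the current segment $1,\dots,\ell$. It inherits a sequence $e$, which is zero for the first segment and after a failure. For $1\le j\le J$ and $y\in\prod A_t$, give $(j,y)$ the weight
\[
g'(y-e-2jJd)\prod_t\pi/\alpha_t .
\]
Declare success if the total weight is at least $(1-\eps)J$, and then choose $(j,y)$ proportionally to its weight. On failure put $y=e$.

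After a success, let $q$ be the polynomial of degree less than $k$ with $q(t)=y_{\ell+t}$ for $-k<t\le0$. Pass $e_t=\chi(t/\ell)q(t)$ to the next segment. Here $\chi$ is a fixed smooth function, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1/2,\infty)$.

The last $k$ values of a successful $y$ are those of $2jJd+w$ with $w\in\mathcal T$. By Newton's formula, $q(\ell x)$ has coefficients $O(J^2\ell^{k-1/2})$. Hence $|y_t|\le CJ^2\ell^{k-1/2}\le\ell^k$ and $|\nabla^ke_t|\le CJ^2\ell^{-1/2}$. The Euclidean norm of $\nabla^ky$ on a segment is at most $\sqrt{(1+\eps)u\ell}+CJ^2\sqrt{\ln\ell}$. This proves (i).

Given the past, the total weight $\Xi_j$ of index $j$ has the law of $\Xi'$, because each $A_t$ is separately translation invariant. The $\Xi_j$ are increasing functions of disjoint regions. Hoeffding's inequality for the negatively associated variables $\min(\Xi_j,1)$ gives (ii).

Every weight is at most $(\pi u)^{-\ell}e^{-(1-\eps)\ell}\pi^\ell e^{(1+\eps)\ell}$, which gives (iii). For (iv), bound the total weight below by $(1-\eps)J$ and average over the other $A_s$ of the segment and over the past. Then $\psi_t$ is the density of $e_t+2jJd_t+W_t$, with $j$ uniform and $e,j,W$ independent.
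\end{proof}

\section{Covering the spectrum by chains}

Each chain must meet regions which are independent and of all ages. The following schedule provides both. Staggering the ages is suggested by spatial coupling of codes \cite{KRU}, and the use of one coordinate per stage by polar codes \cite{Ar}.

\begin{lemma}\label{sch}
For some $R$ one can give the sites of $\{0,\dots,p-1\}^R$ initial ages less than $p$, and choose for each stage $i=1,\dots,R$ a set of active lines in direction $i$, with the following properties. The sites of an active line grow older by one at that stage. Just before this, its site with $i$th coordinate $a$ has age $a$. The mean number of active lines through a site is at least $(1-3\eps)p$.
\end{lemma}

\begin{proof}
Put $\beta=\eps/p$, take $0<\tau\le(\beta/2)^p$, and let $R=\lfloor(1-2\eps)p/\tau\rfloor$. Choose the initial ages independently, each of $1,\dots,p-1$ with probability $\beta$, and $0$ otherwise.

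Before stage $i$, the ages on the line through $x$ in direction $i$ depend on disjoint subcubes. So they are independent, with a common law $\nu$ depending only on $x_1,\dots,x_{i-1}$. Call the line open if $\nu(a)\ge\beta/2$ for all $a<p$. If it is open and shows the required ages, activate it with probability $\tau/\prod_{a<p}\nu(a)$. An open line is then active with probability exactly $\tau$. In the law of the age of $x$, this moves mass $\tau$ from $x_i$ to $x_i+1$.

Now take $x$ uniform. Until a line through $x$ is closed, each $\nu(a)$ with $a<p$ follows a random walk. For $R$ steps this walk has mean at least $\beta$ and variance at most $\tau^2R\le\tau p$. By Kolmogorov's inequality, closing has probability at most $4\tau p^2/\beta^2$. So the expected number of activations of $x$ tends to $(1-2\eps)p$ as $\tau\to0$. Fix a small $\tau$ and a realization that attains at least the mean.
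\end{proof}

\emph{Layout.} Choose $\ell$ large in terms of $\eps$, and put
\[
s=\ell^{k+1},\qquad n=s^2/\pi,\qquad p=\lfloor(1-4\eps)n\rfloor .
\]
Fix the schedule of Lemma \ref{sch}. Then take a large multiple $\Lambda$ of $\ell p^\ell$. All of these are fixed before $N\to\infty$. Put
\[
L_i=\Lambda^{3^i},\qquad D_i=\Lambda L_1\cdots L_{i-1},\qquad\text{so that}\quad D_i^2=L_i/\Lambda .
\]
Divide the plane into \emph{boxes} of side $s$. An \emph{array} consists of the horizontal translates of one box by $s\sum_{i\le R}t_iD_i$, where $0\le t_i<L_i$. Any $\Lambda$ consecutive translates of an array fill a row of boxes. So we can tile the plane by pairs of arrays, one directly above the other. We keep the pairs lying in $|z|\le(1-\eps)\sqrt N$.

Let $(a^{(i)}_t)_{0\le t<L_i}$ list all words of length $\ell$ equally often, the good ones first. The box $(t_1,\dots,t_R)$ follows the schedule of the site $(a^{(1)}_{t_1},\dots,a^{(R)}_{t_R})$. Every site is represented equally often. An active line of stage $i$ is now an arithmetic progression of $L_i$ boxes with ages $a_t^{(i)}$.

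Set aside each eigenenergy independently with probability $\eps$ as a \emph{reserve}, and let $X$ be the rest. We first describe the construction in an \emph{ideal model}, where the contents $X_B$ of the boxes of an array are independent with laws $G_{1-\eps}\cap B$.

\emph{Removing points.} If $|X_B|<p$, add dummy points at the centre of $B$ to bring the number to $p$. We maintain the following property. At age $a$, the \emph{stock} $U_B$ is distributed, given $X_B$, as the padded set with $a$ uniformly chosen elements deleted. Initially we just delete them.

Consider an active line of stage $i$. The states $(X_B,U_B)$ of its boxes are independent, because they depend on disjoint subarrays. For its box $B=B_t$, draw $m$ from the binomial law with parameters $|X_B|$ and $\alpha_t/(1-\eps)$. Call $B$ \emph{ready} if it has no dummies and
\[
1\le m\le\min\{|U_B|,(1+\eps)\alpha_tn\}.
\]
Let $A_t$ be a uniform $m$-subset of $U_B$ if $B$ is ready, and of $X_B$ otherwise. Readiness depends only on $|X_B|$ and $m$. So the $A_t$ are independent with laws $G_{\alpha_t}\cap B_t$. Since $\alpha(a)n+a\le(1-2\eps)n$, a box is unready with probability $O(e^{-c_\eps n})$.

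Choose one offset for the whole line, uniformly in the centred square of side $s-2\ell^k$. Apply Lemma \ref{chain} along the good words, placing the origin of each box at its centre plus this offset. We now write $y_t$ for the resulting positions in the plane. The origins form an arithmetic progression and $k\ge2$, so the $k$th differences are unchanged.

Independently, declare the line \emph{used} with probability $1-3\eps$. Corresponding lines of paired arrays share this coin. A segment is \emph{clean} if its line is used, it is successful, and all its boxes are ready. For a ready box and $x\in A_t$, averaging (iv) over the offset gives
\begin{equation}\label{marg}
\PP(\text{clean},\ y_t=x\mid X_B,U_B,A_t)\le\frac{(1-3\eps)\pi}{(1-\eps)\alpha_t(s-2\ell^k)^2}\le\frac1{(1+\eps)\alpha_tn}\le\frac1{|A_t|}.
\end{equation}

Remove one element from the stock of every box of the active line, by these rules.
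\begin{itemize}
\item In a clean segment, remove $y_t$.
\item In any other ready box, remove $x\in A_t$ with probability proportional to $1/|A_t|$ minus the left side of (\ref{marg}). That side is zero outside the good words.
\item In an unready box, remove a uniform element of $U_B$.
\end{itemize}
Given $(X_B,U_B,A_t)$, the element removed from a ready box is exactly uniform on $A_t$. Hence, given $(X_B,U_B)$, the removed element is uniform on $U_B$. The stock property is therefore preserved exactly, and no error accumulates over the stages.

On a used line, the elements removed along the good words form a \emph{chain}. We call the $y_t$ its \emph{ideal positions}. All chains together have at most $N$ positions.

\emph{Return to the ensemble.} Apply the same rules to the true set $X$, completing them arbitrarily on null sets. On one array, the true and ideal inputs have total variation distance tending to $0$, uniformly over the arrays, as $N\to\infty$ and then $\Lambda\to\infty$. For the Poisson ensemble this is the Poisson limit of the binomial law.

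For the Ginibre ensemble, consider trace class kernels $K',K''$ between $0$ and $I$, and put $\kappa=\Tr|K'-K''|$. The contraction $(K'+|K'-K''|)/(1+\kappa)$ dominates both $K'/(1+\kappa)$ and $K''/(1+\kappa)$. By monotone coupling, the distance between processes with ordered kernels is at most the difference of the traces. So the distance between the processes of $K'$ and $K''$ is at most $\kappa(3+\Tr K'+\Tr K'')$.

On an array, $K-K_N\ge0$ has trace tending to $0$. For distinct boxes $B,B'$ of the array, let $\Pi$ be a half-plane bounded by their bisector. Then
\[
1_BK1_{B'}=1_BK1_\Pi K1_{B'}+1_BK1_{\Pi^c}K1_{B'}.
\]
Since $|K(z,w)|=\pi^{-1}e^{-|z-w|^2/2}$, Hilbert--Schmidt bounds show that this has trace norm $O(s^2e^{-\Lambda^2})$. The number of boxes is a fixed power of $\Lambda$. Deleting the off-diagonal blocks gives the ideal model, and the claim follows.

By Lemma \ref{sch}, Lemma \ref{chain}(ii) and the readiness estimate, for large $\ell$, then large $\Lambda$, then large $N$,
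\begin{gather}
\E\,\#\{\text{eigenenergies outside clean segments}\}\le C\eps N,\label{e1}\\
\E\sum_{\text{chain positions}}|\text{element}-\text{ideal position}|^2\le\eps N.\label{e2}
\end{gather}
For (\ref{e2}), each term is at most $2s^2$ and vanishes on clean segments. In the ideal model a segment of a chain is unclean with probability smaller than any power of $\ell$.

\section{Completion of the labelling}

We must remove the dummies, insert the unused points and join the chains. We shall use that $\Delta^k$ has operator norm at most $2^k$.

\emph{Dummies.} For $j=1,2,\dots$ consider the dyadic unions $Q$ of boxes, of side $2^js\le N^{1/4}$. Inside each, replace as many dummies in chains as possible by points of $X$ not in chains. After step $j\ge0$, at most $(4^jp-|X\cap Q|)_+$ dummies remain in $Q$. If $Q$ contains a kept box, then $\E|X\cap Q|\ge(1-2\eps)4^jn$, so this number has mean at most $4^jne^{-c_\eps4^jn}$. Hence w.h.p.\ all dummies disappear. Their expected total squared displacement is at most
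\[
CN\sum_{j\ge0}4^js^2e^{-c_\eps4^jn}\le\eps N
\]
for large $\ell$. Call the eigenenergies still outside chains \emph{leftovers}. They include the reserve, and by (\ref{e1}) their mean number is at most $C\eps N$.

\emph{Leftovers.} A direct tour through $\eps N$ scattered points costs order $N$, however small $\eps$ is. So we first move the vacancies into rows. Put
\[
b=\eps^{-11/20},\qquad m=\eps b^2=\eps^{-1/10}.
\]
Map a square onto the disc of radius $(1+\eps)\sqrt N$ by a bi-Lipschitz map with absolute constants. This disc contains all points w.h.p. \emph{Cells} are the images of the dyadic subsquares with side in $[b,2b)$. \emph{Subcells} are the images of those with side in $[\sqrt b,2\sqrt b)$.

Call a cell \emph{regular} if it has at most $Cb^2$ eigenenergies, between $cm$ and $m^2$ leftovers, and at least $2m^2$ eigenenergies in every subcell. The expected area of the irregular cells is $O(N/m)$. Indeed, the cells not contained in $|z|\le(1-\eps)\sqrt N$ have area $O(\eps N)$. Cells with more than $m^2$ leftovers have expected area $O(\eps Nb^2/m^2)$. The other conditions follow from Chernoff bounds, since an inner cell has on average order $m$ reserve points and its subcells order $b\gg m^2$ eigenenergies.

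Transport the Hilbert curve of the square, parametrized by area, to the disc. It satisfies $|\gamma(x)-\gamma(x')|^2\le C|x-x'|$ and traverses each cell in one interval. In a regular cell with $q$ leftovers, place $q$ \emph{targets} from the entry corner to the exit corner, equally spaced in the square. Pair them with the leftovers.

Join each target to its leftover by a path of $O(\sqrt b)$ distinct adjacent subcells of the cell. In each of these choose a chain element not chosen before; this is possible as $q\le m^2$. Let $x_1,\dots,x_j$ be these elements and $x_{j+1}$ the leftover. Assign $x_1$ to the target, and put $x_{i+1}$ in the chain position of $x_i$. Every displacement is $O(\sqrt b)$. The total squared displacement of these \emph{exchanges} is at most
\[
C(N/b^2)\,m^2b^{3/2}=C\eps^{3/40}N .
\]

\emph{Joining.} Follow a chain of a lower array forwards and its partner in the upper array backwards. This gives a loop ending within $3s$ of its start. Represent the loop by a marker at its first ideal position.

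List the cells in Hilbert order. In an irregular cell, list its leftovers and markers in Hilbert order. In a regular cell, list the targets, inserting its markers after the first target. The squared steps of this list have sum at most
\[
C\big(\text{irregular area}+N/m+b^2\,\#\text{loops}\big).
\]
Expand every marker into the ideal positions of its loop. We obtain a reference sequence of $N$ positions, to which the eigenenergies have been assigned bijectively. This defines $\sigma$.

In the reference sequence, the $k$th differences lying within single chains contribute at most $(1+2\eps)uN$, by Lemma \ref{chain}(i). Every other difference involves only steps outside chains and the first or last $k$ steps of chains. A chain of stage $i$ has steps $O(sD_i)$ and length at least $L_i/2$. As $D_i^2=L_i/\Lambda$ and $b\le s$, the remaining differences contribute at most
\[
C\big(\text{irregular area}+N/m+s^2N/\Lambda\big).
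\]
Take $\Lambda\ge s^2/\eps$. Combine this with (\ref{e1}), (\ref{e2}), the two displacement bounds and Markov's inequality. We find $\delta_\eps$, tending to $0$ with $\eps$, such that for large $N$ the event
\begin{equation}\label{good}
H_k(\sigma)\le(u+\delta_\eps)N,\qquad\#\{\text{points in clean segments}\}\ge(1-\delta_\eps)N
\end{equation}
has probability at least $1-\delta_\eps$.

\emph{Counting.} Call the collection of the point sequences of the clean segments, before the exchanges, the \emph{record}. Each such sequence determines its boxes, hence its stage and its segment. Condition on the eigenenergies and apply Lemma \ref{chain}(iii) to the segments in turn. Any record compatible with (\ref{good}) has probability at most $(ue^{-2\eps})^{-(1-\delta_\eps)N}$.

With probability at least $1-2\delta_\eps$, the eigenenergies are such that (\ref{good}) has conditional probability at least $1/2$. For these, at least $\frac12(ue^{-2\eps})^{(1-\delta_\eps)N}$ distinct records occur together with (\ref{good}).

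A record can be recovered from $\sigma$, the exchange lists $(x_1,\dots,x_{j+1})$, and the set of indices at which clean segments start. The lists admit at most $\exp(Cm^2\sqrt b\ln b)$ choices per cell, and there are $O(N/b^2)$ cells. There are at most $N/\ell$ starting indices. So at most $e^{\delta'_\eps N}$ records lead to one labelling, where $\delta'_\eps\to0$ as $\eps\to0$. Consequently,
\[
M_k(u+\delta_\eps)\ge\tfrac12\,(ue^{-2\eps})^{(1-\delta_\eps)N}e^{-\delta'_\eps N}
\]
with probability at least $1-2\delta_\eps$, for all large $N$.

Given $u'>u_k$, apply this with an admissible $u<u'$ close to $u'$, and let $\eps\to0$. This proves Theorem \ref{t1}(a), and with it Theorem \ref{t2}. \qed

\end{document}
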